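# Causal structure of a magnetic monopole at the threshold of inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a large magnetic monopole starts to inflate, by a nonlinear analysis of the Einstein–Yang–Mills–Higgs equations without symmetry. The onset at $\eta_c=\sqrt{3/8\pi}\,m_{\rm Pl}$ is continuous if the ratio $\lambda/g^2$ of the Higgs and gauge couplings exceeds $4/3$, and discontinuous if it is smaller. In the continuous case the boundary of the inflating region is spacelike and complete toward the core. Its end is self-similar above $\eta_c$, a round horn at $\eta_c$, and nearly a cylinder just below. We also discuss the resulting child universe.

PACS number(s): 04.20.Ex, 14.80.Hv, 98.80.Cq

A gravitating monopole has no static, regular, asymptotically flat solution when the Higgs vacuum value $\eta$ is too large [1]. Linde and Vilenkin proposed that its core then inflates [2], and Sakai confirmed this numerically in spherical symmetry [3]. For $\lambda/g^2>1$ he found inflation when $\eta\gtrsim0.35\,m_{\rm Pl}$, and apparently stationary cores below that value. For $\lambda/g^2<1$ the outcome depended on the initial profile.

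Sakai, Nakao and Harada [4] extracted a causal diagram from such solutions, under an assumption about the late-time geometry. In it the inflating region has a spacelike boundary and lies in a child universe. Cho and Vilenkin had found a similar picture for global monopoles [5]. Analytically, Basu and Vilenkin located the critical mass for test defects in de Sitter space [6], and Maison and Liebling obtained $\eta_c$ for global monopoles from a zero mode [7]. The gauge field drops out of that linear problem, so it cannot explain the two numerical regimes.

In this paper we derive, with error bounds, the nonlinear equation that governs the core near $\eta_c$. It gives the exact dividing ratio $\lambda/g^2=4/3$ and the geometry of the inflationary boundary on both sides of the threshold.

We take a triplet Higgs field with $V=\lambda(\Phi^2-\eta^2)^2/4$ and $D_\mu=\partial_\mu+gA_\mu\times$, in units $8\pi G=1$ and $V(0)=3$. Then $\lambda=12/\eta^4$. Define $\alpha>0$, $\sigma$ and $q$ by

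$$\alpha(\alpha+3)=\frac{12}{\eta^2},\qquad \sigma=\alpha-1,\qquad q=\frac{4g^2}{3\lambda}.\tag{1}$$

Thus $\sigma<0$ means $\eta>\eta_c$. At the threshold, $\eta^2=3$, $\lambda=4/3$ and $q=g^2$.

We use Gaussian coordinates, $ds^2=-dt^2+h$, and the gauge $A_0=0$. An *observer* is a geodesic with constant spatial coordinate $y$, and a dot is the derivative along it. Let $e_i$ be an orthonormal spatial frame, parallel along the observers, with coframe $\omega$. Write the extrinsic curvature as $K=\mathbf 1+k$, so that $\dot\omega=K\omega$, and define $\Gamma$ by $\nabla_ie_j=\Gamma_{il}\epsilon_{ljn}e_n$. Put $\Psi_i=D_i\Phi$, and let $E,B$ be the electric and magnetic fields. Every solution obeys

$$\begin{aligned}
&\dot\Phi=\Pi,\qquad \dot\Pi\simeq e_i\Psi_i-3\Pi+\alpha(\alpha+3)\Phi,\qquad \dot\Psi_i\simeq e_i\Pi-\Psi_i,\\
&\dot A\simeq E-A,\qquad \dot E\simeq-{\rm curl}\,B-2E,\qquad \dot B\simeq{\rm curl}\,E-2B,\\
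&\dot k\simeq-{\rm sym\,curl}\,\Gamma+\tfrac16({\rm tr\,curl}\,\Gamma)\mathbf 1-3k+\tfrac23({\rm tr}\,k)\mathbf 1,\qquad \dot\Gamma\simeq{\rm curl}\,k-\Gamma .
\end{aligned}\tag{2}$$

Here $({\rm curl}\,\Gamma)_{ij}=\epsilon_{iln}e_l\Gamma_{nj}$. The sign $\simeq$ omits polynomials in $u=(\Phi,\Pi,\Psi,A,E,B,k,\Gamma)$ that have no constant or linear term.

To obtain the last line, start from $\dot k+3k+({\rm tr}\,k)\mathbf 1+{\rm Ric}(h)\simeq0$. The Einstein tensor of $h$ is $\simeq{\rm curl}\,\Gamma$. The Hamiltonian constraint, ${\rm tr\,curl}\,\Gamma\simeq2\,{\rm tr}\,k$, is used to replace five sixths of its trace. The Codazzi equation gives $\dot\Gamma+\Gamma\simeq({\rm curl}\,k)^T$, and the momentum constraint removes the transpose. If $k$ is normed by $|k|^2+({\rm tr}\,k)^2/3$, the system is symmetric hyperbolic with speeds at most one. Related frame systems appear in [8].

Around an observer $x$ we use the coordinates $X=\omega(t,x)(y-x)$, and write $e_i=(\delta_{ij}+F_{ij})\partial/\partial X^j$. With $k_c=k|_{X=0}$, the dot becomes $\partial_t+(X+k_cX)\cdot\partial$, and

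$$\dot F=k_c-k-kF+Fk_c,\qquad F|_{X=0}=0 .$$

The *state* $U=(u,F)$ of the observer, on a ball $|X|\le L$ with $2\le L\le6$, therefore satisfies

$$\partial_tU=\mathcal AU+b(U)\cdot\partial U+f(U).\tag{3}$$

Here $\mathcal A$ is the linear part, the matrices $b(U)$ are symmetric and linear in $U$, and $f$ is polynomial and at least quadratic. De Sitter space is $U=0$. We write $\|\cdot\|$ for the Sobolev norm $H^m$ on the ball, with $m$ fixed in Lemma 1.

For small $U$ the side $|X|=L$ is a spacelike outflow boundary, so the problem is local, as in [9]. We use the following standard facts [10].

- Smooth constrained data have a unique local development.
- A smooth solution of a symmetric hyperbolic system continues while its $H^m$ norm is bounded. Thus the spacetime and our gauge persist in the tube $|X|\le L$ while $\|U\|$ is small.
- Over a fixed time, solutions depend continuously on the data in $H^m$, and in a Lipschitz way in $H^{m-1}$.

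Two eigenvectors of $\mathcal A$ matter. For a vector $\varphi$, and a $3\times3$ matrix $M$ with columns $M_i$, they are

$$\xi_0(\varphi):\ \Phi=\varphi,\ \Pi=\alpha\varphi;\qquad \xi_1(M):\ \Phi=MX,\ \Pi=\alpha MX,\ \Psi_i=M_i,$$

with all other components zero. Their eigenvalues are $\alpha$ and $\sigma$. An invertible $M$ describes the center of a monopole or antimonopole. With $|M|^2={\rm tr}\,M^TM$, set

$$\mathcal C(M)=\frac{(1+q)|M|^2M-(5+q)MM^TM}{15}.\tag{4}$$

The inflationary boundary is defined by a level $|\Phi|=\Phi_{\rm cr}\in(0,\eta)$. Consider the flat Friedmann solution that leaves the top of the potential, normalized by $a_*\sim e^s$ and $\Phi_*\sim e^{\alpha s}$ as its time $s\to-\infty$. Since $a_*^3\dot\Phi_*$ increases while $\Phi_*<\eta$, it reaches $\Phi_{\rm cr}$ with positive speed. Let $a_{\rm cr}$ be its scale factor at that moment.

**Theorem.** *Fix $q\ge0$, $\kappa>0$, $\alpha_0\in(0,1)$ and $\Phi_{\rm cr}/\eta$, and put $\nu=\alpha_0/100$. There are positive constants $\theta,\varepsilon,\sigma_0,\delta_0,c,C$ with the following property. Let $\alpha_0-1\le\sigma\le\sigma_0$, and take smooth constrained data in which the state of some observer satisfies*

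$$\|U(0)-\xi_1(M_0)\|\le\theta\delta\ \text{ on }|X|\le6,\qquad \delta=|M_0|\le\delta_0,\qquad |M_0^{-1}|\le\kappa/\delta .\tag{5}$$

*Then there are an observer $\gamma$, a time $t_*\le\infty$ and a matrix $M(t)$, with $|M|<\varepsilon$ before $t_*$ and $|M(t_*)|=\varepsilon$ if $t_*<\infty$. For $t<t_*$, on $|X|\le4$ around $\gamma$,*

$$\|U-\xi_1(M)\|\le C|M|(\theta e^{-\nu t}+|M|),\tag{6}$$

$$\dot M=\sigma M+\mathcal C(M)+O(|M|\Delta),\qquad \Delta=\delta e^{-\nu t/2}+|\sigma||M|^2+|M|^4.\tag{7}$$

*Call the observers with $|X|\le1$ at $t=0$ the core, and let $s_i$ be the singular values of $M$.*

*(a) If $\sigma<0$ and $\delta$ is small enough, depending on $\sigma$, then $t_*=\infty$ and $e^{-\sigma t}M$ tends to an invertible matrix $M_\infty$.*

*(b) If $\sigma=0$ and $q<1$, then $t_*=\infty$ and $t\,s_i^2\to15/[4(1-q)]$ for each $i$.*

*(c) If $\sigma>0$ and $q<1$, then $t_*=\infty$ and $s_i^2=\dfrac{15\sigma}{2(1-q)}\,(1+O(\sqrt\sigma))$ for each $i$ and all large $t$.*

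*(d) If $\sigma\ge-c\delta^2$ and $q>1$, then $t_*<\infty$. Every core observer meets $|\Phi|+|\Psi|\ge\varepsilon/2$ at some time, however small $\delta$ is.*

*In cases (a)–(c), $\gamma$ is the only core observer that never reaches $\Phi_{\rm cr}$. The others first reach it on a smooth spacelike hypersurface $\Sigma$. Label each of them by the time $\tau\ge0$ and direction $n\in S^2$ at which it crosses $|X|=1$. The induced metric is*

$$h_\Sigma=\Big[1+O\big(\theta e^{-\nu\tau}+|M(\tau)|^{1/2}\big)\Big]\,\frac{a_{\rm cr}^2\,(d\tau^2+d\Omega^2)}{|M(\tau)n|^{2/\alpha}},\tag{8}$$

*in the sense of quadratic forms.*

The constants are chosen in the order $\theta$ and $\varepsilon$, then $\sigma_0\le\nu/10$, then $\delta_0\le\theta$. We begin the proof by separating the two modes from the rest. Put $\beta=1-\alpha/2$.

**Lemma 1.** *For $m$ large there are linear maps $\ell_0,\ell_1$, bounded on $H^{m-1}$ and depending only on $(\Phi,\Pi,\Psi)$, such that $\ell_0\mathcal A=\alpha\ell_0$, $\ell_1\mathcal A=\sigma\ell_1$, and $\xi_0(\varphi)+\xi_1(M)$ is sent to $\varphi$ and $M$ respectively. If $\partial_tW=\mathcal AW+b\cdot\partial W+S$, with $b$ symmetric and small, then*

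$$\|W(t)\|\le C\Big(|\ell_0W(t)|+|\ell_1W(t)|+e^{-\beta t}\|W(0)\|+\int_0^te^{-\beta(t-t')}\big(\|b\|\|W\|+\|S\|\big)dt'\Big).\tag{9}$$

*Proof.* First let $b=S=0$. Let $\mathcal L$ be the matrix of undifferentiated terms in $\mathcal A$, without $k_c$. Commuting $j\ge1$ derivatives through $-X\cdot\partial$ replaces $\mathcal L$ by $\mathcal L-j$. The boundary flux has the good sign, since $L$ exceeds every speed. The energy identity then shows that $\|\partial^jW\|_{L^2}$ decays at rate at least $j-\frac32-|\mathcal L|$. Choose $p$ so that this rate is at least 2 for $j\ge p$, and put $m=p+3$.

The Taylor coefficients of order $j<p$ at $X=0$ obey a block triangular linear system with diagonal blocks $\mathcal L-j$. Its source is $O(|\partial^pW(t,0)|)$, which decays like $e^{-2t}$ by Sobolev embedding.

By (2), the eigenvalues of $\mathcal L$ on $u$ are $\alpha,-3-\alpha,-1,-2,-3$. The eigenvalue on $F$ is zero, but $F$ has no coefficient of order zero. Hence the system has the eigenvalues $\alpha$ and $\sigma$, with eigenspaces spanned by $\xi_0$ and $\xi_1$. All others are at most $\max(\alpha-2,-1)<-\beta$.

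The Taylor coefficients and the high derivatives together control the norm. Thus, in $H^{m-1}$,

$$e^{t\mathcal A}W=e^{\alpha t}\xi_0(\ell_0W)+e^{\sigma t}\xi_1(\ell_1W)+O(e^{-\beta t}\|W\|_{H^{m-1}}).\tag{10}$$

This defines $\ell_0$ and $\ell_1$. They involve only the Higgs components, because $\mathcal A$ does not couple these to the others.

For general $b$ and $S$, Duhamel's formula and (10) give (9) with the $H^{m-1}$ norm on the left. At order $m$, symmetry of $b$ and the usual commutator estimate give

$$\frac d{dt}\|\partial^mW\|_{L^2}\le-2\|\partial^mW\|_{L^2}+C(\|b\|\|W\|+\|S\|).$$

This completes (9). ∎

Next we construct an approximate center manifold [11]. Write $G=M^TM$, $Q=|MX|^2$ and $\vartheta=|\sigma||M|+|M|^3$. Let $\bar U(M)$ be the state computed from

$$\Phi=\Big(1-\frac Q{24}\Big)MX,\quad A_i=-\frac g6\,MX\times M_i,\quad \omega=\Big(1-\frac Q8\Big)dX,\quad k_c=\frac14\Big(G-\frac{|M|^2}3\mathbf 1\Big),\tag{11}$$

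with $\dot M=\sigma M+\mathcal C(M)$. Then $\bar U=\xi_1(M)+O(|M|^2)$. Let $Z(M)$ be the right side of (3) minus the left side, evaluated on $\bar U$.

**Lemma 2.** *$\|Z\|\le C|M|\vartheta$, and the Higgs components of $Z$ have norm at most $C|M|^2\vartheta$.*

*Proof.* The ansatz satisfies all kinematic identities exactly, so $Z$ is a combination of the errors in the field equations. It is smooth in $(M,\sigma)$. Its Higgs components are odd in $M$ and have no linear term. The other components are even in $M$ and vanish at $M=0$. It therefore suffices to check the field equations through cubic order at $\sigma=0$.

To second order,

$$k=k_c-\tfrac14Q\mathbf 1,\qquad \dot k=-\tfrac12Q\mathbf 1,\qquad {\rm Ric}(h)=\tfrac14(G+|M|^2\mathbf 1),\qquad V-3=-2Q,$$

and the Yang–Mills stress is of fourth order. The Einstein evolution equation and the two constraints then hold:

$$\begin{aligned}
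\dot k+3k+({\rm tr}\,k)\mathbf 1+{\rm Ric}(h)&=G-2Q\mathbf 1=(\Psi_i\cdot\Psi_j)+(V-3)\mathbf 1,\\
{\rm tr\,Ric}(h)+4\,{\rm tr}\,k&=|M|^2-3Q=\Pi^2+|\Psi|^2+2(V-3),\\
\partial_jk_{ij}-\partial_i{\rm tr}\,k&=(GX)_i=\Pi\cdot\Psi_i .
\end{aligned}$$

To the same order $E=2A$, and $B$ is independent of $X$. So $\dot E+2E+{\rm curl}\,B=6A=-g\,\Phi\times\Psi$, which is the Yang–Mills equation. Gauss's law holds because $\partial_iA_i=0$ and $\Phi\times\Pi=0$.

It remains to check $\ddot\Phi+({\rm tr}\,K)\dot\Phi-4\Phi+\frac43\Phi^2\Phi=D_iD_i\Phi$ at third order. The left side is

$$5(\dot M+Mk_c)X+\Big(-\frac{14}{24}-\frac34+\frac43\Big)Q\,MX=5(\dot M+Mk_c)X .$$

The right side receives contributions from the cubic part of $\Phi$, from the metric, and from $2gA_i\times M_i$. In that order they are

$$-\tfrac1{12}(|M|^2M+2MG)X,\qquad -\tfrac14MGX,\qquad \tfrac q3(|M|^2M-MG)X .$$

The two sides agree exactly when $\dot M=\mathcal C(M)$. ∎

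We now find $\gamma$, using Ważewski's topological method [12]. For any observer with small state, the inverse function theorem defines $M(t)$ by $\ell_1U=\ell_1\bar U(M)$. Put

$$W=U-\bar U(M),\quad w=\|W\|,\quad \varphi=\ell_0W,\quad r=\dot M-\sigma M-\mathcal C(M),\quad \rho=\theta e^{-\nu t}+\vartheta .$$

**Lemma 3.** *Under (5), there is an observer whose state on $|X|\le4$ satisfies $w\le C|M|\rho$ and $|r|\le C|M|^2\rho$ for as long as $|M|\le\varepsilon$. Moreover $M(0)=M_0+O(\theta\delta)$.*

*Proof.* The difference $W$ obeys the equation of Lemma 1 with $b=b(U)$ and

$$S=b(W)\cdot\partial\bar U+f(U)-f(\bar U)+Z-D\bar U(M)\,r .$$

We have $\ell_1W=0$, and $\ell_1D\bar U$ is close to the identity. Applying $\ell_1$ and $\ell_0$, and using Lemma 2, gives

$$|r|+|\dot\varphi-\alpha\varphi|\le C\big[(|M|+w)w+|M|^2\vartheta\big].\tag{12}$$

Consider the observers that start at positions $|x|\le1$ in the ball of (5). Initially

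$$\varphi=M_0x+O(\theta\delta),\qquad M=M_0+O(\theta\delta),\qquad W=\xi_0(\varphi)+O(\theta\delta).$$

Follow one of them while $|\varphi|\le|M|\rho$ and $|M|\le\varepsilon$, and assume provisionally that $w\le\Lambda|M|\rho$. By (12), $|r|\le C_\Lambda|M|^2\rho$. For small $\varepsilon$ this gives

$$|\dot M-\sigma M|\le\frac\nu{10}|M|,\qquad \|b\|w+\|S\|\le C|M|\rho,\tag{13}$$

with $C$ independent of $\Lambda$. Since $\beta+\sigma=\alpha/2\ge50\nu$, dividing (9) by $|M(t)|$ yields

$$\frac{w}{|M|}\le C\rho(t)+C\int_0^te^{-40\nu(t-t')}\rho(t')\,dt' .$$

For $t'\le t$ we have $\rho(t')\le5e^{7\nu(t-t')}\rho(t)$. If $\sigma\ge-2\nu$, this follows directly from (13). If $\sigma<-2\nu$, it follows from $\vartheta\le4\theta e^{-\nu t}$. Hence $w\le C|M|\rho$, and a large choice of $\Lambda$ closes the continuity argument.

At a time when $|\varphi|=|M|\rho$, (12) shows that the logarithmic derivative of $|\varphi|$ is at least $\alpha-C\varepsilon$. By (13), that of $|M|\rho$ is at most $\nu$. So the condition $|\varphi|\le|M|\rho$ can fail only transversally.

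Suppose that every observer has a first time $t_x\ge0$ with $|\varphi|\ge|M|\rho$, and that $|M|<\varepsilon$ up to that time. By transversality, $t_x$ is continuous in $x$. Then $x\mapsto\varphi(t_x)/|\varphi(t_x)|$ maps the unit ball continuously to $S^2$. On the boundary $t_x=0$ for small $\theta$, and the map is homotopic to $M_0x/|M_0x|$, of degree $\pm1$. This is impossible, so some observer keeps $|\varphi|\le|M|\rho$ while $|M|\le\varepsilon$. ∎

Lemma 3 gives (6). It also gives (7), because $|M|\le2\delta e^{\nu t/5}$ by (13).

We turn to the four cases. In (a), as long as $e^{-\sigma t}|M|\le2\delta$, the derivative of $e^{-\sigma t}M$ is $O(\delta^2e^{-\nu t/2}+\delta^3e^{2\sigma t})$. Its integral is $O(\delta^2)$ for fixed $\sigma$. This proves (a), and shows that the condition number of $M$ stays bounded.

In the other cases $|\sigma|\le\sigma_0$. Put

$$z=|M|^2,\qquad d=|\det M|^{2/3},\qquad Y=\ln\frac z{3d}\ge0,\qquad J=\Big|\frac Gz-\frac{\mathbf 1}3\Big|^2 .$$

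Both $Y$ and $J$ vanish exactly when the $s_i$ are equal, and they vanish quadratically there. So they are comparable while $Y\le Y(0)+1$. On that range, (7) gives

$$\begin{aligned}
(\ln z)^{\cdot}&=2\sigma-\tfrac4{45}(1-q)z-\tfrac2{15}(5+q)Jz+O(\Delta),\\
(\ln d)^{\cdot}&=2\sigma-\tfrac4{45}(1-q)z+O(\Delta),\\
\dot Y&=-\tfrac2{15}(5+q)Jz+O(\Delta).
\end{aligned}\tag{14}$$

Here $\Delta=\delta e^{-\nu t/2}+z(|\sigma|+z)$. For small $\sigma_0$, $\varepsilon$ and $\delta_0$, the last line keeps $Y\le Y(0)+1$. The condition number is therefore bounded again.

If $q<1$ and $\sigma\ge0$, the first line gives $z\le C\max(\delta^2,\sigma)<\varepsilon^2$, so $t_*=\infty$.

In (b), that line becomes

$$(1/z)^{\cdot}=\tfrac4{45}(1-q)+\tfrac2{15}(5+q)J+O(z+\delta e^{-\nu t/2}/z).$$

The final term is integrable by (13), so $z$ is comparable to $1/t$ at late times. Then $\int z\,dt=\infty$ and $\int\Delta\,dt<\infty$, which force $Y\to0$. Hence $J\to0$ and $tz\to45/[4(1-q)]$, proving (b).

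In (c), the first line of (14) makes $z$ comparable to $\sigma$ at late times. The last line then gives $\limsup Y=O(\sigma)$. Returning to the first, we get $z=45\sigma(1+O(\sigma))/[2(1-q)]$ for large $t$. Since $s_i^2=\frac z3(1+O(\sqrt J))$, this proves (c).

In (d), $z\ge3d$ and $d(0)$ is comparable to $\delta^2$. For small $c$, the second line of (14) gives

$$(\ln d)^{\cdot}\ge c'd-C\delta e^{-\nu t/2}\qquad(c'>0)$$

while $d\ge d(0)/2$. That lower bound persists, and $d$ would grow without limit. Hence $t_*<\infty$.

It remains to follow the observers that leave the neighborhood of $\gamma$.

**Lemma 4.** *Suppose that at time $\tau$ an observer has $\|U\|\le\mu$ on $|X|\le2$, and that $\varphi_0=\ell_0U$ satisfies $|\varphi_0|\ge\mu/C_1$. For $\mu$ small, depending on $C_1$, it reaches $\Phi_{\rm cr}$. The first crossing time $T(y)$ is smooth near this observer, with $|dT|_h=O(\mu^{1/2})$, and along the observer*

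$$h(T)=\big[1+O(\mu^{1/2})\big]\,a_{\rm cr}^2|\varphi_0|^{-2/\alpha}\,h(\tau).$$

*Proof.* Put $s=t-\tau+\alpha^{-1}\ln|\varphi_0|$. Let $U_*(s)$ be the state of the Friedmann solution whose Higgs field points along $\varphi_0$. It is independent of $X$ and equals $\xi_0(e^{\alpha s}\varphi_0/|\varphi_0|)+O(e^{2\alpha s})$.

Now let $W=U-U_*$ and $w=\|W\|$. At $t=\tau$ we have $w=O(\mu)$ and $\ell_0W=O(\mu^2)$. Lemma 1 applies with $S=f(U)-f(U_*)$. Integrating the equations for $\ell_0W$ and $\ell_1W$, and using $\sigma<\alpha/2$, we obtain

$$w\le C\mu e^{\alpha s}+C\mu^{1/2}e^{\alpha s/2}+C\int^s e^{\alpha(s-s')}(e^{\alpha s'}+w)\,w\,ds' .$$

If $w\le\Lambda\mu^{1/2}e^{\alpha s/2}$, then $w\le C\Lambda e^{\alpha s}$, and the integral is $O_\Lambda(\mu^{1/2}e^{3\alpha s/2})$. By continuity,

$$w\le C\mu^{1/2}e^{\alpha s/2}\qquad(s\le s_0)\tag{15}$$

for any fixed, sufficiently negative $s_0$.

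Fix $s_1$ beyond the Friedmann crossing time. As $s_0\to-\infty$, $a_*(s_0)\int_{s_0}^{s_1}ds/a_*\to1$. So we may choose $s_0$ such that the domain of dependence of the ball $|X|\le2$ contains a neighborhood of the observer up to $s_1$. Finite-time stability makes the two solutions $O(\mu^{1/2})$-close in $C^1$ there.

The Friedmann crossing is transversal, so the implicit function theorem gives the claims about $T$. Finally, $\dot\omega=K\omega$, and the time integral of $|K-(\dot a_*/a_*)\mathbf 1|$ is $O(\mu^{1/2})$ by (15) and finite-time stability. At $t=\tau$ we have $a_*=|\varphi_0|^{1/\alpha}(1+O(\mu^2))$. This gives the formula for $h(T)$. ∎

In the coordinates around $\gamma$, any other observer moves by $\dot X=X+k_cX$. If $t_*=\infty$, each core observer other than $\gamma$ therefore crosses $|X|=1$ exactly once, at some $(\tau,n)$. By (6), its own state at that time is

$$\xi_0(Mn)+\xi_1(M)+O\big(|M|(\theta e^{-\nu\tau}+|M|)\big).$$

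The condition number of $M$ is bounded, so Lemma 4 applies with $\mu=C|M(\tau)|$. Thus $\Sigma=\{t=T(y)\}$ is smooth and spacelike, with metric $h(T)-dT^2$.

Differentiating $n=\omega(\tau,x_\gamma)(y-x_\gamma)$ gives $\omega\,dy=dn-(n+k_cn)\,d\tau$. Hence $h(\tau)=[1+O(|M|)](d\tau^2+d\Omega^2)$, and (8) follows.

In (d), the observers that cross before $t_*$ reach $\Phi_{\rm cr}$ in the same way. The remaining ones have $|\Psi|\ge\varepsilon/2$ at $t_*$, by (6). The theorem is proved.

Condition (5) is open, and it is less restrictive than it looks. Take data $\delta U_1+O(\delta^2)$ in $H^{m+1}$, with $\ell_0U_1=0$ and $\ell_1U_1$ invertible. Over a fixed time they differ from $\delta e^{t\mathcal A}U_1$ by $O(\delta^2)$. By (10), applied with one more derivative, they satisfy (5) after a fixed time when $\delta$ is small. Two families illustrate this.

For a nonspherical family, take $\Phi=M_0y$, $\Pi=A=E=0$, $K=\mathbf 1$ and $h=\psi^4dy^2$ on a ball. The only nontrivial constraint is $-8\nabla^2\psi=|M_0|^2\psi+2(V-3)\psi^5$. The implicit function theorem solves it with Dirichlet data and $\psi=1+O(\delta^2)$.

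For a complete monopole, take flat $\mathbb R^3$ as in [3], with $g>0$ and $\Pi=E=0$. Use regular 't Hooft–Polyakov profiles depending on $\delta r$, where $r$ is now the radius. Let them have nonzero Higgs slope at the origin and take their vacuum values outside a compact set. With $\mathcal E$ the energy density, the constraints are solved by

$$K={\rm diag}(H+rH',H,H),\qquad H^2=r^{-3}\int_0^r\mathcal E\,r'^2dr' .\tag{16}$$

The exterior is exactly Reissner–Nordström. In both families $\ell_0U_1=0$, and $\ell_1U_1$ is $(3+\alpha)/(3+2\alpha)$ times the Higgs gradient of $U_1$.

Equation (8) shows that the end $\tau\to\infty$ of $\Sigma$ is complete and has infinite volume. It also gives its shape. Below, $R$ denotes the area radius.

- **Above the threshold**, (8) is asymptotically self-similar under shifts of $\tau$. If $M_\infty$ has equal singular values, as in spherical symmetry, the end is the cone $\alpha^2(1-\alpha)^{-2}dR^2+R^2d\Omega^2$. Its solid angle is $4\pi(1-\alpha)^2/\alpha^2$, which exceeds $4\pi$ exactly when $\eta>\sqrt{6/7\pi}\,m_{\rm Pl}$. The exponential growth of the core was already estimated in [2].
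- **At the threshold**, with $\lambda/g^2>4/3$, the end becomes round even for nonspherical data. It is a horn with $R^3\sim\frac25(1-q)a_{\rm cr}^2\,l$, where $l$ is the proper length along it.
- **Just below the threshold**, with $\lambda/g^2>4/3$, the end is a round cylinder of radius $a_{\rm cr}\sqrt{2(1-q)/15\sigma}$, up to relative error $O(\sigma^{1/4})$. The exponent $-1/2$ agrees with the test-field result of [6].

These results give a reason for the two regimes seen in [3]. By (14), gravity and the Higgs self-coupling together reduce the core gradient, while the gauge field increases it. The effects balance at $q=1$. For $\lambda/g^2>4/3$ the late-time gradient rises continuously from zero as $\eta$ falls below $\eta_c$. For $\lambda/g^2<4/3$, arbitrarily small gradients grow to a fixed size at $\eta_c$. Just above $\eta_c$, the outcome then depends on the initial size, by (a) and (d). The simulations included small monopoles, so this comparison is only qualitative.

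The theorem does not decide the case $\lambda/g^2=4/3$, the fate of the core after $t_*$ in (d), or whether the core in (c) converges to an exactly static solution. Nor does it establish the late-time Reissner–Nordström horizon structure assumed in [4].

For cosmology, cases (a)–(c) give both eternal inflation and a graceful exit. The function $T$ is finite and continuous away from $\gamma$. So any causal curve that stays over the core and below $\Sigma$ as $t\to\infty$ approaches the comoving position of $\gamma$.

The child universe [13] also follows without the assumption of [4]. Take the data (16) in case (a) or (b), and choose $r_1$ outside the monopole so that $rH<1$ for $r\ge r_1$. The observer $\gamma$ is the center, and $R\to\infty$ along $\Sigma$. We use the standard consequence of the Raychaudhuri equation and the null energy condition that $R$, once decreasing along a radial light ray, keeps decreasing [14].

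The area radius thus decreases along all ingoing rays that start at $r\ge r_1$. Let $P\in\Sigma$ have $R(P)>r_1$, and suppose that $P'$ lies on one of those rays and in the causal future of $P$. By global hyperbolicity, the outgoing ray from $P$ meets the ingoing ray through $P'$, no later than $P'$. On the way it crosses the ingoing ray from $r_1$, where $R\le r_1$. So $R$ has begun to decrease along it, and $R(P')\le r_1$. No signal from the far end of $\Sigma$ reaches the asymptotic region, although the initial slice is flat and has no throat.

Finally, we return to the general argument in [4] that level surfaces of the inflaton are spacelike. It presumes that inflation removes the spatial gradient, which fails near $\gamma$ in case (c). Put $\bar s^2=15\sigma/[2(1-q)]$. At late times, for $\frac14\le|X|\le4$, (6) and (c) give

$$|\Phi|=\bar s\,|X|\,(1+O(\sqrt\sigma)),\qquad \nabla_\mu|\Phi|\,\nabla^\mu|\Phi|=\bar s^{\,2}\big(1-|X|^2+O(\sqrt\sigma)\big).$$

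The surface $|\Phi|=\bar s/2$ therefore stays near $|X|=1/2$ and is timelike at all late times, while $\Sigma$ is spacelike. Below the threshold, the causal character of the boundary depends on the level chosen to define it.
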